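\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\newcommand{\Ss}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}

\title{Many neighborly spheres, one facet at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng proved that for $d\geq 5$ the number of $\lfloor d/2\rfloor$-neighborly simplicial $(d-1)$-spheres with $n$ vertices is at least $2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$. We give a short proof that needs only cyclic polytopes and elementary shellings. Iterating the construction raises the bound to $2^{\Omega(n^{\lfloor d/2\rfloor})}$ for all $d\geq 4$.
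\end{abstract}

\subsection*{MSC} 52B05, 52B22, 52B70, 57Q15

\section{Introduction}

A simplicial complex is $j$-neighborly if every set of at most $j$ of its vertices is a face. By Stanley's upper bound theorem \cite{Stanley}, the $\lfloor d/2\rfloor$-neighborly spheres have the largest face numbers among all simplicial $(d-1)$-spheres with $n$ vertices. This paper concerns the number $\sn(d,n)$ of such spheres on $n$ labeled vertices, for $d$ fixed and $n$ large.

For comparison, let $s(d,n)$ count all simplicial $(d-1)$-spheres on $n$ labeled vertices. Only $2^{O(n\log n)}$ of them are boundaries of polytopes \cite{Alon,GP}, whereas for $d\geq 4$,
\begin{equation}\label{eq:all}
2^{\Omega(n^{\lfloor d/2\rfloor})}\leq s(d,n)\leq 2^{O(n^{\lfloor d/2\rfloor}\log n)}.
\end{equation}
Kalai \cite{Kalai} proved the upper bound and, for odd $d$, the lower bound. The lower bound for even $d$ is due to Nevo, Santos, and Wilson \cite{NSW}. Kalai also conjectured that $\log\sn(d,n)/\log s(d,n)$ tends to $1$. The neighborly polytopes of Shemer \cite{Shemer} and Padrol \cite{Padrol} give $\sn(d,n)\geq 2^{\Omega(n\log n)}$, and Novik and Zheng went far beyond this.

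\begin{theorem}[Novik and Zheng \cite{NZ}]\label{thm:main}
If $d\geq 5$, then $\sn(d,n)\geq 2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem. The original proof studies differences of two of Kalai's squeezed balls inside the boundary of the cyclic $2k$-polytope. It shows that these \emph{relative squeezed balls} are $(k-1)$-stacked balls by cutting them into pieces, determining how the pieces intersect, and inducting on dimension. It then uses $h$-vectors to prove neighborliness, and a uniqueness theorem for stacked balls to tell the boundaries apart. Recently Grisales G\'omez \cite{GG} found a recursively defined shelling of these complexes, which gives a second proof that they are balls.

We build the \emph{complement} of such a ball instead, and all of these steps become unnecessary. We begin with a fixed ball. For each $k$-set $X$ that is not yet a face, we attach one of the two simplices $X\cup(X-1)$ and $X\cup(X+1)$. We take the first if the sum of $X$ is below a threshold, the second if it is above, and either one if it equals the threshold. Each attachment is an elementary shelling, so the result is a $k$-neighborly ball, and there are $\Omega(n^{k-1})$ free choices. The boundary of this ball settles the case $d=2k-1$, and coning off the boundary settles the case $d=2k$.

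The construction can be repeated at linearly many thresholds. This yields a stronger result, which matches the lower bound in \eqref{eq:all} and solves \cite[Problem 4.2]{NZ2}.

\begin{theorem}\label{thm:strong}
If $d\geq 4$, then $\sn(d,n)\geq 2^{\Omega(n^{\lfloor d/2\rfloor})}$.
\end{theorem}

Several ingredients come from earlier work. The spheres in our proof of Theorem~\ref{thm:main} are among those of \cite{NZ} (see Remark~\ref{rem:NZ}); what is new there is the argument. The way we verify a shelling step goes back to Billera and Lee \cite{BL} and Kalai \cite{Kalai}, and the idea of choosing freely within one level of a poset is Kalai's. Sets without consecutive elements play a related role in the work of Oppermann and Thomas \cite{OT} on triangulations of cyclic polytopes. Preserving neighborliness while replacing a ball by a cone is the method of Walkup \cite{Walkup} and Shemer \cite{Shemer}. Finally, linearly many balls cut out by sums of indices, each refilled using a new vertex, appear in \cite{NSW}, where neighborliness is not required.

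Section 2 recalls the standard facts that we use. Section 3 constructs the balls, and Section 4 deduces Theorem~\ref{thm:main}. Section 5, which is not needed for that theorem, proves Theorem~\ref{thm:strong}.

\section{Preliminaries}

\subsection{Balls and spheres}

We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. The simplex on a set $F$ is denoted by $\overline F$, the join by $*$, and the cone over $K$ with apex $v$ by $K*v$. If $A\subseteq\Sigma$ are pure complexes of the same dimension, then $\Sigma\setminus A$ is generated by the facets of $\Sigma$ outside $A$. A face of a ball $A$ is \emph{interior} if it is not in the boundary complex $\partial A$. We use the following textbook facts about piecewise linear (PL) balls and spheres; see \cite[Chapters 2 and 3]{RS}.

\begin{itemize}
\item[(P1)] If a PL $m$-ball $A$ is a subcomplex of a PL $m$-sphere $\Sigma$, then $\Sigma\setminus A$ is a PL $m$-ball, and the two balls intersect in their common boundary.
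\item[(P2)] If two PL $m$-balls intersect in a PL $(m-1)$-ball that lies in both boundaries, then their union is a PL $m$-ball. Its interior faces are the interior faces of these three balls.
\item[(P3)] If $K$ is a PL ball or sphere and $Y$ is a nonempty set of new vertices, then $K*\overline Y$ is a PL ball. Its interior faces are the sets $G\cup Y$ with $G$ an interior face of $K$. (All faces of a sphere, including the empty one, count as interior.)
\item[(P4)] If $A$ is a PL $m$-ball and $v$ is a new vertex, then $\partial A$ is a PL $(m-1)$-sphere and $A\cup(\partial A*v)$ is a PL $m$-sphere.
\end{itemize}

The next lemma records the familiar effect of an elementary shelling.

\begin{lemma}\label{lem:step}
Let $A$ be a PL $m$-ball in a PL $m$-sphere $\Sigma$, and let a facet $F$ of $\Sigma$ be partitioned into nonempty sets $X$ and $Y$. Suppose that
\[
\text{\rm(a)}\ \ X\notin A,\qquad\qquad \text{\rm(b)}\ \ F\setminus\{x\}\in A\ \text{ for every }x\in X.
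\]
Then $A\cup\overline F$ is a PL $m$-ball. Its new faces are the subsets of $F$ that contain $X$, and its new interior faces are the subsets of $F$ that contain $Y$.
\end{lemma}

\begin{proof}
The hypotheses say that $A\cap\overline F=\partial\overline X*\overline Y$. By (P3) this is a PL $(m-1)$-ball whose interior faces are the proper subsets of $F$ containing $Y$. It lies in $\partial\overline F$, and by (P1) it lies in $A\cap(\Sigma\setminus A)=\partial A$. Now apply (P2).
\end{proof}

\subsection{Cyclic polytopes}

For a graph $H$ and $j\geq 1$, let $M_j(H)$ be the complex whose facets are the unions of $j$ pairwise disjoint edges of $H$. If $Z$ is a cycle with more than $2j$ vertices, then by Gale's evenness condition $M_j(Z)$ is the boundary complex of a cyclic $2j$-polytope. In particular, it is a $j$-neighborly PL $(2j-1)$-sphere on the vertices of $Z$; see \cite{Gale} or \cite[Chapter 0]{Ziegler}. We also need the well-known counterpart for paths.

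\begin{lemma}\label{lem:path}
If $P$ is a path with at least $2j$ vertices, then $M_j(P)$ is a $j$-neighborly PL $(2j-1)$-ball on the vertices of $P$, and each of its interior faces has at least $j$ elements.
\end{lemma}

\begin{proof}
Close $P$ to a cycle $Z$ through a new vertex $v$. Then $M_j(P)$ is the complement of the star of $v$ in $M_j(Z)$. By (P1) it is a PL ball bounded by the link of $v$, so
\begin{equation}\label{eq:close}
M_j(Z)=M_j(P)\cup\big(\partial M_j(P)*v\big).
\end{equation}
Let $G$ be a set of vertices of $P$. If $|G|\leq j$, then $G\in M_j(Z)$, and hence $G\in M_j(P)$. If $|G|<j$, then $G\cup\{v\}\in M_j(Z)$, and hence $G\in\partial M_j(P)$.
\end{proof}

\section{A family of neighborly balls}

From now on $k\geq 2$ and $n\geq 2k+1$. Let $\Delta_n$ be the sphere $M_k(Z)$, where $Z$ is the cycle through $1,2,\dots,n$ in this order. Writing a path as its sequence of vertices, we single out two subcomplexes of $\Delta_n$:
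\[
W=M_{k-1}(2,3,\dots,n-1)*\overline{\{n,1\}}\qquad\text{and}\qquad E=M_k(2,3,\dots,n,1).
\]
Call $X$ \emph{sparse} if it is a $k$-subset of $[2,n-1]$ with no two consecutive elements. Put $X\pm1=\{x\pm1:x\in X\}$. If $X$ is sparse, then both $X\cup(X-1)$ and $X\cup(X+1)$ are facets of $\Delta_n$. The \emph{weight} $w(G)$ of a set $G$ is the sum of its elements, and $\LL_s$ denotes the family of sparse sets of weight $s$.

\begin{definition}\label{def:A}
Let $s\geq 0$ be an integer and let $\Ss\subseteq\LL_s$. A sparse set $X$ is \emph{low} if $w(X)<s$ or $X\in\Ss$, and is \emph{high} otherwise. Define
\[
X^*=\begin{cases}X-1&\text{if $X$ is low,}\\ X+1&\text{if $X$ is high,}\end{cases}
\qquad F_X=X\cup X^*,\qquad A(s,\Ss)=W\cup\bigcup_{X\text{ sparse}}\overline{F_X}.
\]
\end{definition}

Note that $A(0,\emptyset)=E$. Indeed, $k$ disjoint edges of the path $(2,\dots,n,1)$ form a facet of $W$ if one of them is $\{n,1\}$, and otherwise they form $X\cup(X+1)$ for a sparse set $X$.

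\begin{theorem}\label{thm:ball}
The complex $A(s,\Ss)$ is a $k$-neighborly PL $(2k-1)$-ball on $[n]$. Its interior faces with at most $k$ elements are exactly the sets $X^*$ with $X$ sparse.
\end{theorem}

\begin{example}
Let $k=2$, $n=s=8$, and $\Ss=\{35\}$, where we write sets as strings. The facets of $W$ are $1238$, $1348$, $1458$, $1568$, $1678$. The low sets $24$, $25$, $35$ contribute $1234$, $1245$, $2345$. The high sets $57$, $47$, $46$, $37$, $36$, $27$, $26$ contribute $5678$, $4578$, $4567$, $3478$, $3467$, $2378$, $2367$. In this order, each of the ten tetrahedra is glued along two triangles and supplies one missing edge.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
By Lemma~\ref{lem:path} and (P3), $W$ is a PL $(2k-1)$-ball whose interior faces have at least $k+1$ elements. List the low sets by increasing weight and then the high sets by decreasing weight, breaking ties arbitrarily. Thus a sparse set that is lighter than a low set is low and precedes it, and a sparse set that is heavier than a high set is high and precedes it. We attach the simplices $F_X$ to $W$ in this order, and check the hypotheses of Lemma~\ref{lem:step} for the partition $F_X=X\cup X^*$.

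\smallskip
(a) \emph{The set $X$ is not yet a face.} A pair of consecutive integers contains at most one element of $X$. Each facet of $W$ meets $[2,n-1]$ in only $k-1$ such pairs, so $X\notin W$. Suppose that $X\subseteq F_Y$ for a sparse set $Y\neq X$. Then $X$ has exactly one element in each of the $k$ pairs that make up $F_Y$. Hence $X$ is lighter than $Y$ if $Y$ is low, and heavier than $Y$ if $Y$ is high. In both cases $X$ precedes $Y$.

\smallskip
(b) \emph{For $x\in X$, the set $F_X\setminus\{x\}$ is already a face.} First let $X$ be low. Take the longest progression $x,x-2,\dots,x-2t$ contained in $X$, and let $Y$ be obtained from $X$ by decreasing each of these terms by $1$. The corresponding pairs covered $[x-2t-1,x]$ and now cover $[x-2t-2,x-1]$, so
\[
F_X\setminus\{x\}\subseteq Y\cup(Y-1).
\]
By the maximality of $t$, no two elements of $Y$ are consecutive. If $1\notin Y$, then $Y$ is sparse and lighter than $X$, so $Y\cup(Y-1)=F_Y$ was attached earlier. If $1\in Y$, then $Y\cup(Y-1)$, with $0$ read as $n$, is a facet of $W$.

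For high $X$ the argument is the mirror image. Increase by $1$ the terms of the longest progression $x,x+2,\dots$ in $X$ to obtain $Y$ with $F_X\setminus\{x\}\subseteq Y\cup(Y+1)$. This union is an earlier simplex $F_Y$ if $n\notin Y$. Otherwise it is a facet of $W$, with $n+1$ read as $1$.

\smallskip
By Lemma~\ref{lem:step}, $A(s,\Ss)$ is a PL ball. Among sets of size at most $k$, the step for $X$ creates exactly one face, $X$, and exactly one interior face, $X^*$. This proves the claim about interior faces. It also shows that the faces of $A(s,\Ss)$ of size at most $k$ do not depend on $s$ and $\Ss$. Since $A(0,\emptyset)=E$ is $k$-neighborly on $[n]$ by Lemma~\ref{lem:path}, so is $A(s,\Ss)$.
\end{proof}

\section{The number of neighborly spheres}

It remains to tell the balls apart by their boundaries and to count them.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item For fixed $s$, the sphere $\partial A(s,\Ss)$ determines $\Ss$.
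\item If $k(k+1)\leq s\leq n$, then $|\LL_s|\geq\frac1{k!}\binom{s-k^2-1}{k-1}=\Omega(s^{k-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ball}, the $k$-subsets of $[n]$ missing from $\partial A(s,\Ss)$ are the sets $X^*$. A high set $X$ has $w(X^*)\geq s+k$, so the missing sets of weight $s-k$ are exactly the sets $X-1$ with $X\in\Ss$. This proves Part 1.

For Part 2, there are $\binom{s-k^2-1}{k-1}$ sequences of $k$ nonnegative integers with sum $s-k(k+1)$, and at least a $1/k!$ fraction of them are weakly increasing. Each such sequence $a_1\leq\dots\leq a_k$ gives its own set $\{a_1+2,a_2+4,\dots,a_k+2k\}$ of weight $s$. This set is sparse, since its largest element is less than $s\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $d=2k-1$ or $d=2k$, so that $\lfloor(d-1)/2\rfloor=k-1$. Let $\Ss\subseteq\LL_n$ and $A=A(n,\Ss)$. By Theorem~\ref{thm:ball}, every $k$-subset of $[n]$ lies in $A$ and every $(k-1)$-subset lies in $\partial A$. Hence, by (P4),
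\begin{itemize}
\item $\partial A$ is a $(k-1)$-neighborly $(2k-2)$-sphere on $[n]$, and
\item $A\cup(\partial A*v)$, where $v=n+1$, is a $k$-neighborly $(2k-1)$-sphere on $[n+1]$.
\end{itemize}
The first sphere is the link of $v$ in the second, so by Lemma~\ref{lem:count}(1) each of them determines $\Ss$. Thus both $\sn(2k-1,n)$ and $\sn(2k,n+1)$ are at least $2^{|\LL_n|}$, which is $2^{\Omega(n^{k-1})}$ by Lemma~\ref{lem:count}(2).
\end{proof}

\begin{remark}\label{rem:NZ}
Consider the facets $Y\cup(Y+1)$ of $\Delta_n$ with $Y\subseteq[n-1]$ a $k$-set. Those for which $Y$ is low or contains $1$ form an ideal in the coordinatewise order, and so they generate a squeezed ball. The facets of $\Delta_n\setminus A(s,\Ss)$ are the members $F$ of this ideal for which $F+1$ is not a member. Thus $\Delta_n\setminus A(s,\Ss)$ is a relative squeezed ball in the sense of \cite{NZ}.
\end{remark}

\section{A better bound for odd-dimensional spheres}

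The choice of $\Ss$ affects only facets of weight close to $2s$. On heavier facets, the resulting $(2k-1)$-sphere still looks like the boundary of a cyclic polytope, so we can raise $s$ a little and choose again. To make this precise, let $\NN(n,s)$ be the set of $k$-neighborly PL $(2k-1)$-spheres on $[n]$ that contain every facet of $\Delta_n$ of weight at least $2s-k$. This set is nonempty, as it contains $\Delta_n$.

\begin{lemma}\label{lem:iterate}
If $0\leq s\leq n$, then $|\NN(n+1,s+2k+1)|\geq 2^{|\LL_s|}\,|\NN(n,s)|$.
\end{lemma}

\begin{proof}
Let $\Sigma\in\NN(n,s)$ and $\Ss\subseteq\LL_s$. Put $A=A(s,\Ss)$ and $B=\Delta_n\setminus A$. We first observe that
\begin{enumerate}
\item[(i)] every facet of $\Delta_n$ of weight less than $2s-k$ lies in $A$, and
\item[(ii)] $A$ and $E$ have the same facets of weight greater than $2s+k$.
\end{enumerate}
For (i), a facet of $\Delta_n$ outside $W$ has the form $X\cup(X-1)$, where $X$ is a $k$-subset of $[2,n]$ with no consecutive elements. If its weight $2w(X)-k$ is less than $2s-k$, then $w(X)<s\leq n$, so $X$ is sparse and low. For (ii), $A$ and $E=A(0,\emptyset)$ differ only in facets $X\cup(X\pm1)$ with $w(X)\leq s$.

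By (P1), $B$ is a PL ball with $\partial B=\partial A=A\cap B$, and by (i) it is contained in $\Sigma$. Using (P1) again, $\Sigma\setminus B$ is a PL ball with boundary $\partial A$. This ball contains every $k$-subset of $[n]$: such a set is a face of both $\Sigma$ and $A$, so if it lies in $B$, then it lies in $\partial A$. As $\partial A$ contains every $(k-1)$-subset of $[n]$,
\[
\Sigma'=(\Sigma\setminus B)\cup(\partial A*v)
\]
is a $k$-neighborly PL $(2k-1)$-sphere on $[n]\cup\{v\}$, where $v$ is a new vertex. The map $(\Sigma,\Ss)\mapsto\Sigma'$ is injective. Indeed, by Lemma~\ref{lem:count}(1) the link of $v$ determines $\Ss$, and hence $B$, while the facets avoiding $v$ determine $\Sigma\setminus B$.

Rename the vertices $1,v,2,\dots,n$ as $1,2,3,\dots,n+1$. We claim that $\Sigma'$ becomes a member of $\NN(n+1,s+2k+1)$. By \eqref{eq:close}, in the old names $\Delta_{n+1}$ is $E\cup(\partial E*v)$. Let $F$ be a facet of this sphere whose new weight is at least $2(s+2k+1)-k$, and let $G=F\setminus\{v\}$. The new weight of $F$ exceeds the old weight $w(G)$ by at most $2k+1$, so $w(G)>2s+k$. There are two cases.
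\begin{itemize}
\item If $v\notin F$, then $F$ is a facet of $E\subseteq\Delta_n$. It lies in $\Sigma$ because of its weight, and it lies in $A$ by (ii). Hence it is a facet of $\Sigma\setminus B$.
\item If $v\in F$, then $G$ is a facet of $\partial E$, so it lies in exactly one facet of $E$. By (ii) it lies in exactly one facet of $A$. Hence $G\in\partial A$.
\end{itemize}
In both cases $F\in\Sigma'$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
For odd $d$ this is Theorem~\ref{thm:main}, so let $d=2k$ with $k\geq 2$. For large $n$, put $r=\lfloor n/(2k+2)\rfloor$, and for $0\leq j\leq r$ put $n_j=n-r+j$ and $s_j=(2k+1)j$. Then $s_j\leq(2k+1)r\leq n-r\leq n_j$. Applying Lemma~\ref{lem:iterate} to $(n_j,s_j)$ for $j=0,\dots,r-1$, and then Lemma~\ref{lem:count}(2) to the terms with $j\geq k$, we obtain
\[
\log_2\sn(2k,n)\geq\log_2|\NN(n_r,s_r)|\geq\sum_{j=k}^{r-1}\frac1{k!}\binom{(2k+1)j-k^2-1}{k-1}=\Omega(r^k)=\Omega(n^k).\qedhere
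\]
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:strong} remain true when spheres are counted up to isomorphism. An isomorphism class has at most $n!=2^{O(n\log n)}$ labeled members, and all the exponents involved grow at least quadratically in $n$.
\end{remark}

Together with \eqref{eq:all}, Theorem~\ref{thm:strong} shows that the ratio in Kalai's conjecture is $\Omega(1/\log n)$ for every $d\geq4$. For shellable spheres the logarithm disappears from the upper bound in \eqref{eq:all}, by a theorem of Benedetti and Ziegler \cite{BZ}. A positive answer to the following question would therefore show that there are $2^{\Theta(n^k)}$ shellable $k$-neighborly $(2k-1)$-spheres with $n$ vertices.

\begin{question}
Are the spheres constructed in the proof of Theorem~\ref{thm:strong} for $d=2k$ shellable?
\end{question}

\end{document}
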